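\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\es}{{\mathcal S}}
\newcommand{\ID}{{\mathbb D}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Ray images under starlike mappings of order $\alpha$]
{A short proof of Hall's conjecture on ray images under starlike
mappings of order $\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be starlike of order $\alpha\in[0,1)$ in the unit disk. Hall
conjectured, and H\"ast\"o and Ponnusamy proved, that the image under $f$ of
the segment $[0,z]$ has length at most
\[
\frac{\Gamma(\frac12)\Gamma(2-\alpha)}{\Gamma(\frac32-\alpha)}\,|f(z)|,
\]
and that this constant is best possible. We give a short proof. After the
Herglotz representation, the upper bound needs only the triangle inequality,
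the arithmetic--geometric mean inequality and one change of variable.
\end{abstract}

\maketitle

\section{Introduction and the Main Theorem}

Let $\es$ be the class of univalent holomorphic functions $f$ in the unit disk
$\ID$ with $f(0)=0$ and $f'(0)=1$. For $0\le\alpha<1$, the subclass
$\es^*(\alpha)$ of functions \emph{starlike of order $\alpha$} is defined by
the condition
\[
\re\frac{zf'(z)}{f(z)}>\alpha\quad\text{for } z\in\ID .
\]
The image under $f$ of the ray from $0$ to $re^{i\theta}$ has length
\[
\ell(r,\theta):=\int_0^r|f'(\rho e^{i\theta})|\,d\rho ,
\]
and we wish to compare this with the distance $|f(re^{i\theta})|$ between its
endpoints.

By the work of Gehring and Hayman \cite{GH}, the ratio of these two quantities
is bounded on $\es^*(0)$ by an absolute constant. Sheil-Small \cite{Sh}
obtained the bounds $1+\log4$ for $\es^*(0)$ and $1+\log2$ for
$\es^*(\frac12)$, and Hall \cite{Ha1,Ha2} lowered them to the sharp values $2$
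and $\frac\pi2$. For $\es^*(\frac12)$, Balasubramanian, Karunakaran and
Ponnusamy \cite{BKP} refined the bound to $r^{-1}\arcsin r$, and another proof
of the bound $\frac\pi2$ is given in \cite{BP}. In response to a question of
Hayman, Hall \cite{Ha2} conjectured the value of the sharp constant for every
$\alpha$. The conjecture was confirmed forty years later by H\"ast\"o and
Ponnusamy \cite{HP}, whose theorem is the subject of this note.

\begin{thm}\label{thm:main}
Let $0\le\alpha<1$ and $f\in\es^*(\alpha)$. Then, for all $0<r<1$ and all real
$\theta$,
\begin{equation}\label{eq:main}
\ell(r,\theta)\le\beta(\alpha)\,|f(re^{i\theta})|,
\quad\text{where}\quad
\beta(\alpha):=\frac{\Gamma(\frac12)\Gamma(2-\alpha)}{\Gamma(\frac32-\alpha)}.
\end{equation}
No smaller constant is valid for the whole class $\es^*(\alpha)$.
\end{thm}

The proof in \cite{HP} follows a scheme that goes back to Hall (we rely on
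\cite{BP,HP} for our account of his papers). One represents $zf'/f$ by a
probability measure and estimates the amount by which the length exceeds
$|f(re^{i\theta})|$. The modulus of $f$ along the ray is a geometric mean with
respect to this measure, and it is replaced by the corresponding arithmetic
mean. This leaves a symmetric function $I(s,t)+I(t,s)$ of two angles, itself
defined by an integral, which has to be maximized. The maximization is the main
work in \cite{HP}. It involves evaluating a majorant in closed form for
$\alpha=0$, proving its monotonicity by repeated differentiation, and
transferring the monotonicity to the other values of $\alpha$.

We begin in the same way. The two estimates of Lemma~\ref{lem:two} below are
essentially present in \cite{HP}, and the extremal function and the limit used
to prove sharpness are also taken from there. The new step is to keep the
geometric mean. For a suitable kernel $c$, the excess length is controlled by
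the logarithmic derivative of the geometric mean of $1+c$, and the modulus by
the geometric mean of $1-c^2$. If the first mean is called $1+q$, then the
second is at most $1-q^2$ (Lemma~\ref{lem:mean}). Taking $q$ as the variable of
integration eliminates the measure and produces the beta integral directly, so
that there is nothing to maximize. No result from the papers cited above is
used in the proof.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Part 1: Two estimates along the ray}

Write $p:=1-\alpha\in(0,1]$. Fix $f\in\es^*(\alpha)$, $r$ and $\theta$, and set
\[
h(z):=f(re^{i\theta}z),\qquad H(z):=\frac{zh'(z)}{h(z)},\qquad R(u):=|h(u)|
\quad(0\le u\le1).
\]
Then $\ell(r,\theta)=\int_0^1|h'(u)|\,du$ and $|f(re^{i\theta})|=R(1)$. The
function $H$ is holomorphic on $\overline\ID$, with $H(0)=1$ and
$\re H>\alpha$. The Herglotz representation, which in this case is just
Schwarz's integral formula, gives
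\begin{equation}\label{eq:herglotz}
H(z)=\alpha+p\int\frac{1+ze^{-it}}{1-ze^{-it}}\,d\mu(t)\quad\text{for }z\in\ID,
\end{equation}
where $d\mu(t):=(2\pi p)^{-1}\big(\re H(e^{it})-\alpha\big)\,dt$ is a
probability measure on $(0,2\pi)$. For a bounded positive function $g$ of $t$,
denote its geometric mean by
\[
G(g):=\exp\int\log g\,d\mu .
\]
For $0<u\le 1$ and $0<t<2\pi$, let
\[
c=c(u,t):=\frac{1-u}{|1-ue^{-it}|}.
\]
Thus $0<c<1$ for $u<1$, and $c(1,t)=0$. The means $G(1\pm c)$ and $G(1-c^2)$
are functions of $u$.

\begin{lem}\label{lem:two}
The function $q:=G(1+c)-1$ is continuously differentiable on $(0,1)$, where it
satisfies $0<q<1$ and $q'<0$. Moreover, on this interval,
\begin{equation}\label{eq:excess}
|h'|-R'\le 2pR\,\frac{-q'}{1+q}
\end{equation}
and
\begin{equation}\label{eq:modulus}
R\le R(1)\,G(1-c^2)^p .
\end{equation}
\end{lem}

\begin{proof}
Let $\lambda(u):=\frac{1+u}{u(1-u)}$, the logarithmic derivative of
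$u/(1-u)^2$. Since
\[
\frac1{c^2}-1=|1-e^{it}|^2\,\frac{u}{(1-u)^2},
\]
logarithmic differentiation gives $-2\,\partial_uc=\lambda c(1-c^2)$. Hence
\begin{equation}\label{eq:primitives}
\partial_u\log(1+c)=-\tfrac12\lambda\,(c-c^2)
\quad\text{and}\quad
\partial_u\log(1-c^2)=\lambda c^2 .
\end{equation}
The first of these derivatives is bounded uniformly in $t$ on compact
subintervals of $(0,1)$. So we may differentiate
$\log(1+q)=\int\log(1+c)\,d\mu$ under the integral sign, and we obtain
\begin{equation}\label{eq:q}
\frac{-2q'}{1+q}=\lambda\int(c-c^2)\,d\mu .
\end{equation}
As $0<c<1$, the assertions about $q$ follow.

At $z=u$, the kernel in \eqref{eq:herglotz} has real part
$(1-u^2)/|1-ue^{-it}|^2=u\lambda c^2$, and its modulus is at most
$(1+u)/|1-ue^{-it}|=u\lambda c$. Therefore
\begin{align}
\frac{R'(u)}{R(u)}&=\frac{\re H(u)}u
=\frac\alpha u+p\lambda\int c^2\,d\mu,\label{eq:real}\\
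\frac{|h'(u)|}{R(u)}&=\frac{|H(u)|}u
\le\frac\alpha u+p\lambda\int c\,d\mu.\label{eq:abs}
\end{align}
Subtracting \eqref{eq:real} from \eqref{eq:abs} and using \eqref{eq:q}, we get
\eqref{eq:excess}.

Next, discard the nonnegative term $\alpha/u$ in \eqref{eq:real} and integrate
from $u$ to $1$. By Tonelli's theorem, the second identity in
\eqref{eq:primitives} and $c(1,t)=0$,
\[
\log\frac{R(1)}{R(u)}\ge p\int\!\!\int_u^1\lambda(v)\,c(v,t)^2\,dv\,d\mu(t)
=-p\int\log\big(1-c(u,t)^2\big)\,d\mu(t).
\]
This is \eqref{eq:modulus}.
\end{proof}

\subsection{Part 2: Comparison of the geometric means}

\begin{lem}\label{lem:mean}
On $(0,1)$ we have $G(1-c^2)\le1-q^2$.
\end{lem}

\begin{proof}
By the arithmetic--geometric mean inequality $G(g)\le\int g\,d\mu$,
\[
G(1+c)+G(1-c)\le\int(1+c)\,d\mu+\int(1-c)\,d\mu=2 .
\]
Since $G(1+c)=1+q$, this says that $G(1-c)\le1-q$. Hence
\[
G(1-c^2)=G(1+c)\,G(1-c)\le(1+q)(1-q).\qedhere
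\]
\end{proof}

\subsection{Completion of the proof}

We shall use two standard forms of Euler's beta integral:
\begin{equation}\label{eq:beta}
2p\int_0^1(1-x^2)^{p-1}\,dx
=2p\int_0^\infty\frac{dx}{(1+x^2)^{p+1/2}}
=\frac{p\,\Gamma(\frac12)\Gamma(p)}{\Gamma(p+\frac12)}=\beta(\alpha).
\end{equation}
Lemmas~\ref{lem:two} and~\ref{lem:mean} together give
\[
|h'|-R'\le2pR(1)\,\frac{(1-q^2)^p}{1+q}\,(-q')\quad\text{on }(0,1).
\]
Integrate over $(0,1)$ and substitute $x=q(u)$. Since $R(0)=0$, and $q$ is
decreasing with values in $(0,1)$, we find that
\[
\frac{\ell(r,\theta)}{R(1)}-1
\le2p\int_0^1\frac{(1-x^2)^p}{1+x}\,dx
=2p\int_0^1(1-x)(1-x^2)^{p-1}\,dx
=\beta(\alpha)-1,
\]
by \eqref{eq:beta} and $2p\int_0^1x(1-x^2)^{p-1}\,dx=1$. This proves
\eqref{eq:main}.

For sharpness, take $k(z):=z(1-z)^{-2p}$. It belongs to $\es^*(\alpha)$,
because $zk'(z)/k(z)=\alpha+p\frac{1+z}{1-z}$, and
\[
k'(z)=\frac{1+(2p-1)z}{(1-z)^{2p+1}}.
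\]
Suppose that \eqref{eq:main} holds for $k$ with a constant $M$ in place of
$\beta(\alpha)$. Let $0<\theta<\pi$ and $\delta:=|1-e^{i\theta}|$, so that
$|k(e^{i\theta})|=\delta^{-2p}$ and $|1-ue^{i\theta}|^2=(1-u)^2+\delta^2u$.
Letting $r\to1$ and then substituting $u=1-\delta x$, we obtain
\[
M\ge\delta^{2p}\int_0^1|k'(ue^{i\theta})|\,du
=\int_0^{1/\delta}
\frac{|1+(2p-1)(1-\delta x)e^{i\theta}|}{(x^2+1-\delta x)^{p+1/2}}\,dx .
\]
As $\theta\to0$, the last integrand tends to $2p(1+x^2)^{-p-1/2}$ for each
$x>0$. Fatou's lemma and \eqref{eq:beta} now give $M\ge\beta(\alpha)$.
\hfill$\Box$

\begin{rem}
If \eqref{eq:excess} is combined only with the trivial estimate $R\le R(1)$,
the same integration gives the constant $1+(1-\alpha)\log4$. For $\alpha=0$ and
$\alpha=\frac12$ these are the bounds of Sheil-Small \cite{Sh}. The passage
from them to the sharp constants is thus entirely due to the factor
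$(1-q^2)^p$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{BKP} R. Balasubramanian, V. Karunakaran and S. Ponnusamy,
A proof of Hall's conjecture on starlike mappings,
\emph{J. London Math. Soc.} (2) \textbf{48} (1993), 278--288.

\bibitem{BP} R. Balasubramanian and S. Ponnusamy,
An alternate proof of Hall's theorem on a conformal mapping inequality,
\emph{Bull. Belg. Math. Soc.} \textbf{3} (1996), 209--213.

\bibitem{GH} F. W. Gehring and W. K. Hayman,
An inequality in the theory of conformal mapping,
\emph{J. Math. Pures Appl.} (9) \textbf{41} (1962), 353--361.

\bibitem{Ha1} R. R. Hall,
The length of ray-images under starlike mappings,
\emph{Mathematika} \textbf{23} (1976), 147--150.

\bibitem{Ha2} R. R. Hall,
A conformal mapping inequality for starlike functions of order $\frac12$,
\emph{Bull. London Math. Soc.} \textbf{12} (1980), 119--126.

\bibitem{HP} P. H\"ast\"o and S. Ponnusamy,
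A proof of Hall's conjecture on length of ray images under starlike mappings
of order $\alpha$,
\emph{Ann. Fenn. Math.} \textbf{47} (2022), 335--349; arXiv:2003.07613.

\bibitem{Sh} T. Sheil-Small,
Some conformal mapping inequalities for starlike and convex functions,
\emph{J. London Math. Soc.} (2) \textbf{1} (1969), 577--587.

\end{thebibliography}

\end{document}
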